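\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\ol}{\overline}
\nc{\Gr}{\on{Gr}_G}
\nc{\Grop}{\on{Gr}_G^{op}}
\nc{\Bun}{\on{Bun}}
\nc{\Hom}{\on{Hom}}
\nc{\Ext}{\on{Ext}}
\nc{\Ind}{\on{Ind}}
\nc{\Rep}{\on{Rep}}
\nc{\Conv}{\on{Conv}}
\nc{\ConvH}{\on{Conv}^{\on{Hecke}}}
\nc{\IC}{\mathsf{IC}}
\nc{\sD}{\mathsf D}
\nc{\Perv}{\mathsf{Perv}}
\nc{\Sph}{\mathsf{Sph}_G}
\nc{\Dsph}{\sD(\Gr)^{G[[t]]}}
\nc{\Hecke}{\overset{\bullet}{\mathsf H}\mathsf{ecke}(\Gr,\check G)}
\nc{\Pervsm}{\mathsf{Perv}\bigl({\mathcal Fl}^{\frac{\infty}{2}}\bigr){}}
\nc{\cG}{\check G}
\nc{\BC}{\mathbb C}
\nc{\BO}{\mathbb O}
\nc{\CA}{\mathcal A}
\nc{\CC}{\mathcal C}
\nc{\CE}{\mathcal E}
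\nc{\CF}{\mathcal F}
\nc{\CH}{\mathcal H}
\nc{\CL}{\mathcal L}
\nc{\CM}{\mathcal M}
\nc{\CO}{\mathcal O}
\nc{\CP}{\mathcal P}
\nc{\CR}{\mathcal R}
\nc{\CS}{\mathcal S}
\nc{\CV}{\mathcal V}
\nc{\CY}{\mathcal Y}
\nc{\CZ}{\mathcal Z}
\nc{\oCZ}{\overset{\circ}{\mathcal Z}{}}
\nc{\fN}{\mathfrak N}
\nc{\hY}{\widehat{\mathcal Y}}
\nc{\hl}{\overset{\leftarrow}{h}{}}
\nc{\hr}{\overset{\rightarrow}{h}{}}

\begin{document}

\title[Hecke eigen-sheaves and the semi-infinite flag manifold]
{Hecke eigen-sheaves and the semi-infinite flag manifold: reduction to the
spherical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arkhipov, Bezrukavnikov, Braverman, Gaitsgory and Mirkovi\'c proved that
Iwahori-monodromic perverse sheaves of finite length on the semi-infinite flag
manifold are equivalent to graded Hecke eigen-sheaves of the same kind on the
affine Grassmannian. We deduce this from the Barr--Beck theorem and one
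injectivity statement for $\Ext^2$ between spherical sheaves. The same argument
shows that their functor is exact and fully faithful for every congruence
subgroup, as they conjectured.
\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

\ssec{Motivation}

An unramified principal series representation of a reductive group $G$ over a
local field has two geometric counterparts. One is the category $\Hecke$ of
graded Hecke eigen-sheaves on the affine Grassmannian. The other is the category
$\Pervsm$ of perverse sheaves on the semi-infinite flag manifold, which is
defined by means of Drinfeld's compactification. Arkhipov, Bezrukavnikov,
Braverman, Gaitsgory and Mirkovi\'c constructed a functor
$$\ConvH:\Hecke^K\to \Ind\bigl(\Pervsm^K\bigr),$$
where $K$ is a congruence subgroup of $G[[t]]$ or the unipotent radical $I^0$ of
the Iwahori subgroup. Their main result \cite[Theorem 6.1.6]{ABBGM} says that
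for $K=I^0$ this functor is exact and is an equivalence on Artinian objects. In
combination with \cite{AG} and \cite{ABG}, it realizes the regular block of the
small quantum group on semi-infinite flags, a problem posed by Finkelberg.

\medskip

The proof in \cite{ABBGM} matches the irreducible, standard and costandard
objects of the two categories. It requires a geometric Steinberg theorem, the
cleanness of baby Whittaker sheaves on both spaces, and a geometric theory of
baby Verma modules, including their cosocles, duals and $\Ext$ groups. We know
of no other proof. The work of Zabeth \cite{Za} on the modular analogue follows
the same steps.

\ssec{The present work}

We give a proof that uses none of these ingredients. Let $\IC_\nu$ be the
irreducible spherical objects of $\Pervsm$. The functor $\ConvH$ takes free
Hecke eigen-sheaves to convolutions $\CS\star\IC_\nu$, where $\CS$ is a perverse
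sheaf on the Grassmannian. There are three steps.

\smallskip

\noindent(i) By the Barr--Beck theorem, it is enough to compute $\Hom$ and
$\Ext^1$ between the objects $\CS\star\IC_\nu$, and to see that every
irreducible is a summand of one of them.

\smallskip

\noindent(ii) Convolution with $\CS$ has a right adjoint, which moves the
computation to the spherical category. The price is that perverse sheaves are
replaced by complexes, so that one also needs a map between spherical $\Ext^2$
groups to be injective.

\smallskip

\noindent(iii) This injectivity is detected by $T$-equivariant cohomology along a
single semi-infinite orbit (Proposition \ref{key}).

\smallskip

The computation does not depend on $K$. We therefore also obtain exactness and
full faithfulness at all levels, which is \cite[Conjecture 6.1.5]{ABBGM}. On the
other hand, we do not identify the images of baby Verma modules, which the
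original proof does along the way.

\medskip

From \cite{ABBGM} we take the definitions. The preliminary facts that we share
with that paper (Lemma \ref{subq}, Sect.~\ref{ss exact}, and the vanishing of
spherical $\Ext^1$) are proved below, essentially by its arguments. Our main
outside inputs are the geometric Satake equivalence, the decomposition theorem,
and two vanishing statements from \cite{BFGM}. The original proof relies on the
first and the last of these as well.

Step (ii) is modelled on the way Frenkel and Gaitsgory \cite{FG} prove full
faithfulness of global sections at the critical level; a general form of the
principle is \cite[Lemma 7.3.3]{ABC}. The morphism $u$ used in step (iii) is
a Verdier dual form of Gaitsgory's comparison between IC sheaves on the Grassmannian
and on Drinfeld's compactification \cite{Ga2}, see also \cite{ADR}. We do not use
the theorems of those papers. The passage from equivariant stalks to weight
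functors by localization is as in Ginzburg--Riche \cite{GR}.

\ssec{Contents}

Section 1 recalls the two categories and the results we quote. Section 2 treats
convolution. Section 3, which is the heart of the paper, carries out steps (iii)
and (ii). In Section 4 we state the theorem and carry out step (i).

\medskip

As in \cite{ABBGM}, the ground field is $\BC$, sheaves are holonomic D-modules,
and ``Artinian'' means ``of finite length''. Degrees refer to the perverse
t-structure. We write $\Ext^i(\CF,\CF')$ for $\Hom(\CF,\CF'[i])$ in the
equivariant derived category. Restriction means $*$-restriction unless stated
otherwise, and smooth pull-backs are shifted so as to preserve perversity.
Pro-algebraic groups and their torsors are handled through finite-dimensional
quotients in the usual way.

\section{Background: the two categories}

\ssec{The affine Grassmannian}

\sssec{}

Let $G$ be a connected reductive group with opposite Borel subgroups $B=TN$ and
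$B^-=TN^-$, and let $2\rho$ be the sum of the positive roots. The letters
$\lambda,\mu,\nu,\eta,\theta$ denote coweights. We write $\mu\leq\nu$ if
$\nu-\mu$ is a sum of positive coroots. A {\it level} $K$ is either $I^0$ or a
congruence subgroup $G^k$, $k\geq 0$, where $G^0=G[[t]]$.

Let $\sD(\Gr)^K$ be the bounded $K$-equivariant derived category of
$\Gr=G((t))/G[[t]]$, with finite-dimensional supports, and let $\Perv(\Gr)^K$ be
its heart. For $K=G[[t]]$ the heart is the semi-simple tensor category
$\Sph\simeq\Rep(\cG)$, with unit $\delta$. We write $\CV$ for the sheaf attached
to a representation $V$, $V(\mu)$ for a weight space, and $V^\lambda$ for the
irreducible of highest weight $\lambda$. The functors $\CS\mapsto\CS\star\CV$
are t-exact on $\sD(\Gr)^K$, see \cite{Ga1}.

\sssec{Orbits}

We will often view objects of $\Dsph$ on $\Grop=G[[t]]\backslash G((t))$. Let
$\BO^\lambda$ (for $\lambda$ dominant), $S^\nu$ and $S_+^\mu$ be the orbits of
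$t^\lambda$, $t^\nu$ and $t^\mu$ in $\Grop$ under $G[[t]]$, $N^-((t))$ and
$N((t))$, respectively. The following facts are standard; see \cite{MV},
\cite[Sect.~6]{BFGM} and, for the last one, \cite{Lu}.

\begin{itemize}
\item[(O1)] We have $\dim\BO^\lambda=\langle2\rho,\lambda\rangle$ and
$\ol S{}^\nu=\bigcup_{\nu'\leq\nu}S^{\nu'}$. The intersection
$S^\nu\cap\ol\BO{}^\lambda$ is empty unless $\nu$ is a weight of $V^\lambda$. It
is a point for the lowest weight, and is open in $\BO^\lambda$ for $\nu=\lambda$.

\item[(O2)] We have $\dim(S^\nu\cap\BO^\lambda)\leq\langle\rho,\lambda+\nu\rangle$.
The intersection $\ol S{}^\nu\cap S_+^\mu$ is empty unless $\mu\leq\nu$, and is
a variety of dimension $\leq\langle\rho,\nu-\mu\rangle$.

\item[(O3)] For $\CV\in\Sph$, the cohomology $H_c(S_+^\mu,\CV)$ is concentrated
in degree $-\langle2\rho,\mu\rangle$.

\item[(O4)] The stalks of $\CV^\lambda$ live in degrees of the parity of
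$\langle2\rho,\lambda\rangle$. In particular, the $!$-restriction of
$\CV^\lambda$ to $\ol\BO{}^\lambda-\BO^\lambda$ lives in degrees $\geq2$.
\end{itemize}

\sssec{The Hecke category} \label{hecke cat}

The category $\Hecke^K$ consists of families $\CM=(\CM_\nu)$ of ind-objects of
$\Perv(\Gr)^K$, equipped with maps
$$\CM_\nu\star\CV\to\bigoplus_\mu V(\mu)\otimes\CM_{\nu-\mu}$$
that are natural in $V$, unital, and compatible with tensor products.

Put $\CR_\mu=\bigoplus_\lambda\CV^\lambda\otimes V^\lambda(\mu)^*$. Then
$\CR=\bigoplus_\mu\CR_\mu$ is the algebra of functions on $\cG$, viewed as a
graded algebra in $\Ind(\Sph)$. Each $\xi\in V(\mu)^*$ defines a matrix
coefficient $\CV\to\CR_\mu$, and multiplication by matrix coefficients gives the
usual isomorphism
\begin{equation} \label{reg}
\CV\star\CR_\mu\simeq\bigoplus_\eta V(\eta)\otimes\CR_{\mu+\eta}.
\end{equation}
Moving $V(\mu)$ to the left-hand side in the definition above, we see (as in
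\cite{AG}) that $\Hecke^K$ is the category of modules over the monad
$\CM\mapsto\CM\star\CR$ on families of ind-objects, where
$$(\CM\star\CR)_\nu=\bigoplus_{\nu'}\CM_{\nu'}\star\CR_{\nu'-\nu}.$$

\ssec{Drinfeld's spaces}

\sssec{}

Fix a smooth complete curve $X$ and a point $x\in X$ with local coordinate $t$.
Let $\CY={}_\infty\ol{\Bun}_{N^-}$. Its points are $G$-bundles $\CP$ with
non-zero maps $\kappa^\chi:V^\chi_\CP\to\CO_X(\infty\cdot x)$ satisfying the
Pl\"ucker relations, where $V^\chi$ runs over the irreducible $G$-modules. The
{\it defect} at $x'\neq x$ is the coweight $\theta$ such that each $\kappa^\chi$
vanishes at $x'$ to order $\langle\chi,\theta\rangle$. We have substacks
$$U_\nu\subset\CY_\nu\subset\CY_{\leq\nu}\subset\CY.$$
On $\CY_{\leq\nu}$ the pole of $\kappa^\chi$ at $x$ has order at most
$\langle\chi,\nu\rangle$. On $\CY_\nu$ it has exactly this order, and on $U_\nu$
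there is moreover no defect. If $[G,G]$ is not simply connected, these substacks
are defined as in \cite[Sect.~4.1]{ABBGM}, so as to be isomorphic to those of a
central extension of $G$ with simply connected derived group.

The stack $U_\nu$ is open and dense in $\CY_{\leq\nu}$. It classifies twisted
$N^-$-bundles, so it is smooth, of finite type, and has the cohomology of a
point. Let $\IC_\nu$ be the intersection cohomology sheaf of $\CY_{\leq\nu}$.

Let $\hY\to\CY$ be the torsor of trivializations of $\CP$ on the formal disc at
$x$. The group $G((t))$ acts on it by regluing. Put $\CY^K=K\backslash\hY$, and
similarly for the substacks above. The torus $T$ acts on all of them by
rescaling the $\kappa^\chi$. {\it We denote by $\sD(\CY^K)$ the $T$-equivariant
derived category}, and by $\Perv(\CY^K)$ its heart.

Restriction to the punctured disc sends a point of $\hY$ to a coset in
$G((t))/N^-((t))$. The point lies over $\CY_\nu$ when this coset is
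$kt^\nu N^-((t))$ with $k\in G[[t]]$, and $k(0)$ then defines a smooth map
$\on{ev}_\nu:U_\nu^{G^1}\to G/N^-$.

Finally, let $y_0\in\hY$ be the trivial bundle with its standard maps
$\kappa^\chi$. We have $T$-equivariant maps
$$\pi_\eta:\Grop\to\CY,\qquad g\mapsto gt^\eta y_0,$$
and $\pi_\eta$ sends $S^\nu$ to $U_{\eta+\nu}$.

\sssec{Regluing away from $x$} \label{away}

Let $D$ be a family of effective divisors on $X-x$ with a smooth base $\Sigma$.
Let $\CY^K_D$ classify a point $\sigma\in\Sigma$, a point of $\CY^K$ without
defect on $D_\sigma$, and a trivialization of the resulting $N^-$-bundle on the
formal neighbourhood of $D_\sigma$. This is a pro-unipotent torsor over an open
substack of $\Sigma\times\CY^K$.

The loop group $\fN_D$ of $N^-$ along $D$ acts on $\CY^K_D$ by regluing, cf.
\cite[Sect.~3.2]{FGV}. The pull-back of $\IC_\nu$ is equivariant, being the IC
sheaf of an invariant closed substack.

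\sssec{Zastava spaces} \label{zastava}

Let $\CZ^\mu$ classify a point of $\CY^K$ together with a $B$-reduction of $\CP$
of degree $-\mu$ that is generically transversal to $\kappa$. The failure of
transversality is a coweight-valued divisor. Away from this divisor and $x$ the
two reductions trivialize $\CP$. In particular, a point whose divisor avoids $D$
lifts canonically to $\CY_D^K$.

Call $\mu$ {\it deep} if $\langle\alpha,\mu\rangle>2\on{genus}(X)-2$ for all
positive roots $\alpha$. In this case the projection $p_\mu:\CZ^\mu\to\CY^K$ is
smooth.

For $\theta\geq0$ let $\CZ_0^\theta$ be the usual Zastava space, with neither
poles nor level structure, and let $\oCZ_0^\theta$ be its smooth open part
without defect. Factorization \cite[Sect.~2]{BFGM} gives an \'etale map
$$m:(\CZ_0^\theta\times\CZ^\mu)_{disj}\to\CZ^{\mu+\theta},$$
defined where the first divisor avoids $x$ and the second divisor. It glues the
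two bundles using their trivializations. Thus, {\it over $\oCZ_0^\theta$, the
maps $p_{\mu+\theta}\circ m$ and $p_\mu\circ\on{pr}_2$ differ by an
$\fN_D$-regluing along the first divisor $D$}.

\begin{thm}[\cite{FFKM}, \cite{BFGM}] \label{input} \hfill

\noindent{\em(a)} For $\mu<\nu$, the restriction of $\IC_\nu$ to $U_\mu$ lives
in degrees $\leq-2$.

\noindent{\em(b)} For all $\mu,\nu,\eta$, the cohomology
$H_c(S_+^\mu,\pi_\eta^*\IC_\nu)$ is concentrated in one degree.
\end{thm}

Let us match these statements with the reference. Part (a) is the case of a
single point of defect in \cite[Theorem 1.12]{BFGM}. That theorem concerns
$\ol\Bun_{B^-}$, whose IC sheaf is locally acyclic over $\Bun_T$ by
\cite[Sect.~5]{BG}, and so restricts to the IC sheaves of the fibers.

In (b) we may take $\eta=0$, after a translation by $t^\eta$. Then $\pi_0$ on
$S_+^\mu$ is the restriction of $p_{-\mu}$ to the central fiber of $\CZ^{-\mu}$,
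that is, to the locus where the divisor is supported at $x$. Near this fiber,
$Z=p_{-\mu}^{-1}(\CY_{\leq\nu})$ is isomorphic to $\CZ_0^{\nu-\mu}$. By
\cite[Theorem 4.5 and Proposition 5.2]{BFGM}, the compactly supported cohomology
of the central fiber with coefficients in $\on{IC}_Z$ lives in degree $0$.

It remains to see that $p_{-\mu}^*\IC_\nu$ is a shift of $\on{IC}_Z$ near the
central fiber. Choose $\theta\geq0$ with $\theta-\mu$ deep, and a point
$z\in\oCZ_0^\theta$ whose divisor avoids $x$. The smooth map
$p_{\theta-\mu}\circ m$ pulls $\IC_\nu$ back to the IC sheaf of
$(\oCZ^\theta_0\times Z)_{disj}$. Now restrict to $\{z\}\times Z$, and use the
$\fN_D$-equivariance of $\IC_\nu$.

\ssec{Sheaves on semi-infinite flags}

\sssec{} \label{def}

Following \cite[Sect.~4.2.1]{ABBGM}, let $\Pervsm^K$ be the full subcategory of
those $\CF\in\Perv(\CY^K)$ that satisfy three conditions.

\smallskip

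\noindent(1) For every divisor $D$ on $X-x$, the pull-back of $\CF$ to $\CY_D^K$
is $\fN_D$-equivariant.

\smallskip

\noindent(2) If $\mu$ and $\mu+\theta$ are deep, then
$m^*p_{\mu+\theta}^*\CF\simeq\on{IC}_{\CZ_0^\theta}\boxtimes\,p_\mu^*\CF$.

\smallskip

\noindent(3) Identify $T$ with $\mathbb G_m^r$ and fix $x'\neq x$. Let $A$ be the
affine space of $r$-tuples $a$ of functions on $X-x'$ with $a(x)=1$ and with
given bounds on the poles at $x'$. Let $D_a$ be the sum of $x'$ and the zero
divisors of the components of $a$. If the divisor of $z\in\CZ^\mu$ avoids $D_a$,
then regluing by $a$ along that divisor and $x$ gives a point
$\on{act}(a,z)\in\CZ^\mu$. We require that, for $\mu$ deep, the pull-backs of
$p_\mu^*\CF$ under $\on{act}$ and under the projection be isomorphic, by an
isomorphism that is the identity at $a=1$.

\smallskip

Since $\fN_D$ is a union of pro-unipotent group-schemes, equivariance can be
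tested fiberwise. So (1) implies the same property for families of divisors.

\begin{lem} \label{subq} \hfill

\noindent{\em(a)} In the presence of {\em(1)}, condition {\em(2)} is equivalent
to:

\smallskip

$(2')$ every irreducible subquotient of $\CF$ is an intermediate extension from
some $U_\nu^K$.

\smallskip

\noindent{\em(b)} The subcategory $\Pervsm^K\subset\Perv(\CY^K)$ is closed under
finite direct sums and subquotients.

\noindent{\em(c)} For $K=I^0$, each of its irreducibles is the intermediate
extension from some $U_\nu^K$ of the pull-back of the IC sheaf of a Schubert
variety in $G/B^-$. For $K=G[[t]]$, the irreducibles are among the $\IC_\nu$.
\end{lem}

\begin{proof}
(a) By (1) and Sect.~\ref{zastava}, the two sides of (2) agree over
$\oCZ_0^\theta$. The right-hand side has no subquotients supported on the
complement, even locally. If $(2')$ holds, the same is true of the left-hand
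side, since $p_{\mu+\theta}\circ m$ is smooth. Both sides are then intermediate
extensions, and (2) follows.

Suppose that a subquotient $\CL$ violates $(2')$. A general point $y$ of its
support has a defect $\theta\neq0$ at some $x'\neq x$. By \cite{DS}, the bundle
$\CP$ of $y$ has $B$-reductions of degree $-\mu-\theta$ with all
$\langle\alpha,\mu\rangle$ as large as we wish. For these
$H^1(X,(\mathfrak g/\mathfrak b)_\CP(-x'))=0$, so after a deformation the
reduction is transversal at $x'$ to the saturation of $\kappa$. We obtain a point
of $\CZ^{\mu+\theta}$ over $y$ whose divisor has multiplicity $\theta$ at $x'$.
Write it as $m(z_1,z_2)$, where $z_1$ has divisor $\theta\cdot x'$. Near
$(z_1,z_2)$ the pull-back of $\CL$ is non-zero and is supported over
$\CZ^\theta_0-\oCZ_0^\theta$. Hence (2) fails.

\smallskip

(b) The claim on direct sums is clear, and so is the claim for $(2')$. Conditions
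(1) and (3) each identify the pull-backs under two smooth maps with connected
fibers, by an isomorphism that is the identity along a common section.
Sub-objects of such a pull-back are pull-backs \cite[Sect.~4.2.6]{BBD}, so they
are determined by their restrictions to the section. The isomorphism therefore
matches the two pull-backs of any sub-object of $\CF$, and passes to
subquotients.

\smallskip

(c) Let $D$ be one point. As $X-D$ is affine, $\fN_D$ acts transitively along the
fibers of $\on{ev}_\nu$, with unipotent stabilizers (cf. \cite[Sect.~6.2]{FGV}).
By (1) and $T$-equivariance, the restriction of an object to $U_\nu^K$ descends
to $G/B^-$. There it is equivariant under $N$, respectively $G$. Now apply (a)
and (b).
\end{proof}

\section{Convolution}

\ssec{Definition and adjunction}

\sssec{}

Let $Z$ be a space with an action of $G((t))$, such as $\hY$ or $\Gr$. The stack
$\CH=K\backslash(G((t))\times^{G[[t]]}Z)$ has three maps
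$$\hl:\CH\to K\backslash Z,\qquad \hr:\CH\to G[[t]]\backslash Z,\qquad
q:\CH\to K\backslash\Gr.$$
The first is the action map, and it is ind-projective. For $\CS\in\sD(\Gr)^K$
and $\CF$ on $G[[t]]\backslash Z$, the twisted product is
$q^*\CS\otimes\hr^*\CF$, shifted so that it is perverse when $\CS$ and $\CF$
are. Its direct image under $\hl$ is $\CS\star\CF$.

The following adjunction is well known, cf. \cite[Sect.~22]{FG}.

\begin{lem} \label{adj}
For $\CS,\CS'\in\sD(\Gr)^K$ there are an object $\CE\in\Dsph$ and a map
$e:\CS\star\CE\to\CS'$ with the following property. If $\CF_1,\CF_2$ both lie in
$\Dsph$, or both lie in $\sD(\CY)$, then $e$ induces a bijection
$$\Hom(\CF_1,\CE\star\CF_2)\to\Hom(\CS\star\CF_1,\CS'\star\CF_2).$$
\end{lem}

\begin{proof}
On any $Z$, the functor $\CS\star-$ has a right adjoint $r_Z$. Up to a shift it
is given by $\hr_*\,\mathcal Hom(q^*\CS,\hl^!(-))$. It preserves bounded
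complexes with bounded support, because $\hl$ and $\hr$ are of finite type on the
support of $q^*\CS$. Let $\CE=r_{\Gr}(\CS')$, and let $e$ be the counit. We must
show that for $Z=\Gr$ and $Z=\hY$ the canonical map
$$r_{\Gr}(\CS')\star\CF_2\to r_Z(\CS'\star\CF_2)$$
is an isomorphism.

The functor $-\star\CF_2$ is the twisted product with $\CF_2$, which lands on
$Z'=G((t))\times^{G[[t]]}Z$, followed by direct image under the equivariant
ind-proper map $Z'\to Z$. Smooth-locally over $G[[t]]\backslash Z$, the first
operation is an external product with a fixed complex. It commutes with each of
$\hl^!$, $\mathcal Hom(q^*\CS,-)$ and $\hr_*$ by the K\"unneth formulas. The
second operation commutes with each of them by proper base change and adjunction.
\end{proof}

\ssec{Exactness} \label{ss exact}

\begin{prop} \label{exact}
For $\CS\in\Perv(\Gr)^K$, the complex $\CS\star\IC_\nu$ is an Artinian object of
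$\Pervsm^K$. It is semi-simple if $\CS$ is.
\end{prop}

\begin{proof}
Let $\CH(\mu,\lambda,\mu')\subset\CH$ be the piece on which $\hl$ lands in
$\CY^K_\mu$, the map $\hr$ lands in $\CY_{\mu'}$, and the relative position is
$\lambda$. Put $d=\langle\rho,\lambda+\mu'-\mu\rangle$. By (O2), on this piece:

\begin{itemize}
\item the fibers of $\hl$ are isomorphic to $\BO^{-w_0(\lambda)}\cap S^{\mu'-\mu}$,
which has dimension $\leq d$;
\item the fibers of $\hr$ are isomorphic to the preimage in $K\backslash G((t))$
of $\BO^\lambda\cap S^{\mu-\mu'}$, which has codimension $\geq d$ in $\BO^\lambda$.
\end{itemize}

Viewed on $K\backslash G((t))$, the sheaf $\CS$ is right $G[[t]]$-equivariant.
Over the homogeneous space $\BO^\lambda$ it is therefore locally the external
product of the constant sheaf with a complex on the fiber. Hence the twisted
product of $\CS$ and $\IC_\nu$, restricted to our piece, lives in degrees
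$\leq-d$, and its $!$-direct image lives in degrees $\leq0$. By Verdier duality,
$\CS\star\IC_\nu$ is perverse. In particular, $\CS\mapsto\CS\star\IC_\nu$ is exact.

Off $U_\nu$ the sheaf $\IC_\nu$ lives in negative degrees. So only
$\hr^{-1}(U_\nu)$ contributes to degree $0$ above. Since regluing at $x$ does not
change the defect, this part of the support maps into finitely many of the
$U_\mu^K$.

Let $\CS$ be irreducible. Then $\CS\star\IC_\nu$ is semi-simple by the
decomposition theorem. (For $K=I^0$ and $K=G[[t]]$ this is \cite{BBD}. For the
other levels we use its extension to all semi-simple holonomic D-modules
\cite{Mo}.) By the previous paragraph, each summand is an intermediate extension
from one of finitely many stacks $U^K_\mu$, and these are of finite type. Thus
$\CS\star\IC_\nu$ has finite length and satisfies $(2')$. By exactness, the same
holds for every $\CS$.

Regluing away from $x$ commutes with convolution, so condition (1) passes from
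$\IC_\nu$ to $\CS\star\IC_\nu$. For (3), consider the family $D=(D_a)$ with base
$A$. Regluing along $D_a$ by $a^{-1}$ and multiplying $\kappa^\chi$ by $\chi(a)$
defines an automorphism $\gamma$ of $\CY_D^K$, which is the identity at $a=1$. It
preserves the locus over $\CY_{\leq\nu}$, and hence the pull-back of $\IC_\nu$.
It commutes with convolution, so it also preserves the pull-back of
$\CS\star\IC_\nu$. Finally, $p_\mu(\on{act}(a,z))$ is obtained by applying
$\gamma$ to the canonical lift of $z$: the two bundles are identified by the
rational automorphism $a$ of the trivial bundle. This gives (3).
\end{proof}

\sssec{The top stratum} \label{top}

Suppose that $\CS$ is supported on the closure of $G[[t]]t^\lambda G[[t]]$. By
(O1) and the description of the fibers of $\hl$, the sheaf $\CS\star\IC_\nu$ is
supported on $\CY^K_{\leq\nu+\lambda}$. Moreover, the only piece that contributes
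over $\CY^K_{\nu+\lambda}$ is $\CH(\nu+\lambda,\lambda,\nu)$, and $\hl$ maps it
isomorphically onto $\CY^K_{\nu+\lambda}$.

\begin{lem} \label{summand}
Every irreducible object of $\Pervsm^{I^0}$ is a direct summand of some
$\CS\star\IC_\nu$.
\end{lem}

\begin{proof}
By Lemma \ref{subq}(c), the object comes from a stratum $U^{I^0}_\mu$ and an
irreducible sheaf $\CL$ on $G/B^-$. Take $\lambda$ dominant and regular. The
orbit $G[[t]]t^\lambda\subset\Gr$ maps to $G/B^-$ by $kt^\lambda\mapsto k(0)B^-$.
Let $\CS$ be the intermediate extension of the pull-back of $\CL$.

On $\CH(\mu,\lambda,\mu-\lambda)$ this map to $G/B^-$ agrees with the one given
by $\on{ev}_\mu$. So the restriction of $\CS\star\IC_{\mu-\lambda}$ to the open
substack $U^{I^0}_\mu\subset\CY^{I^0}_{\leq\mu}$ is the pull-back of $\CL$. The
lemma follows by semi-simplicity.
\end{proof}

\sssec{The Hecke property}

For $\CV\in\Sph$, Proposition \ref{exact} and Lemma \ref{subq}(c) show that
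$\CV\star\IC_\nu$ is a direct sum of sheaves $\IC_{\nu+\mu}$. The multiplicity is
read off from degree $0$ of the restriction to $U_{\nu+\mu}$, to which only
$\hr^{-1}(U_\nu)$ contributes. The corresponding fiber of $\hl$ is
$N^-((t))t^\mu\subset\Gr$, so the multiplicity space is
$H_c^{-\langle2\rho,\mu\rangle}(N^-((t))t^\mu,\CV)=V(\mu)$. This is the
isomorphism
\begin{equation} \label{hecke}
\CV\star\IC_\nu\simeq\bigoplus_\mu V(\mu)\otimes\IC_{\nu+\mu}
\end{equation}
of \cite[Sect.~3]{BG}, which enters the definition of $\ConvH$.

It is compatible with tensor products. Indeed, for a two-step convolution the
above cohomology decomposes according to the stratum of the intermediate point,
and this decomposition is the tensor structure on the weight functors. In other
words, \eqref{hecke} is a unital associative action
\begin{equation} \label{action}
\CR_\mu\star\IC_\nu\to\IC_{\nu+\mu}.
\end{equation}

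The sheaf $\IC_{\nu+\lambda}$ occurs in $\CV^\lambda\star\IC_\nu$ exactly once.
We call it the {\it top summand}.

\section{A comparison of $\Ext$ groups}

\ssec{A non-vanishing result}

\begin{prop} \label{key}
Let $f:\CV^\lambda\to\CV^{\lambda'}[2]$ be a non-zero map in $\Dsph$. For every
$\eta$, the component $\IC_{\eta+\lambda}\to\IC_{\eta+\lambda'}[2]$ of
$f\star\IC_\eta$ between the top summands is non-zero.
\end{prop}

The proof occupies this subsection. We begin with a general remark, which will be
used again in Sect.~\ref{ss sph}.

\begin{lem} \label{open}
Let $\CL,\CL'$ be irreducible perverse sheaves. Let $U$ be open in the support of
$\CL'$, with complement $i:\partial\hookrightarrow\on{supp}\CL'$. Suppose that
$\on{supp}\CL\not\subset\partial$ and that $i^!\CL'$ lives in degrees $\geq n$.
Then $\Ext^n(\CL,\CL')\to\Ext^n(\CL|_U,\CL'|_U)$ is injective.
\end{lem}

\begin{proof}
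The kernel is a quotient of $\Hom(i^*\CL,i^!\CL'[n])$. This group vanishes,
because $i^*\CL$ lives in degrees $\leq-1$.
\end{proof}

\sssec{}

Verdier duality commutes with convolution, preserves top summands, and exchanges
the roles of $\lambda$ and $\lambda'$. We may therefore assume that
$\lambda\not<\lambda'$. For a $T$-equivariant complex $\CA$ on $\Grop$ put
$$\Phi(\CA)=R\Gamma_c(S_+^{\lambda'},\CA)\in\sD_T(\on{pt}).$$

\noindent{\bf Step 1.} {\it The map $\Phi(f)$ is non-zero.}

By (O4) and Lemma \ref{open}, the restriction of $f$ to $\BO^{\lambda'}$ is
non-zero. The stabilizer of $t^{\lambda'}$ in $G[[t]]$ is connected with maximal
torus $T$, so restricting equivariance to $T$ is faithful, by the splitting
principle. Hence the stalk of $f$ at $t^{\lambda'}$ is non-zero in
$\sD_T(\on{pt})$.

By (O4), the two stalks are direct sums of shifts of the constant sheaf in
$\sD_T(\on{pt})$. So $f$ induces a non-zero map of free $H_T(\on{pt})$-modules on
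their equivariant cohomology, and this map stays non-zero over the field of
fractions. Since $t^{\lambda'}$ is the only $T$-fixed point of $S_+^{\lambda'}$,
the localization theorem identifies it, over that field, with the map induced by
$\Phi(f)$.

\medskip

\noindent{\bf Step 2.} {\it A natural transformation.}

Write $\pi^*$ for $\pi_\eta^*[-\dim U_\eta]$. Its values have unbounded support,
and we regard them as compatible systems of complexes on finite-dimensional
subvarieties. By (O2), $\Phi$ is defined on them. Restriction to the unit point
gives a map $\pi^*\IC_\eta\to\delta$. As $\pi_\eta$ comes from a
$G((t))$-equivariant map $G((t))\to\hY$, base change yields
$$\epsilon_\CA:\pi^*(\CA\star\IC_\eta)\simeq\CA\star\pi^*\IC_\eta\to\CA,$$
naturally in $\CA\in\Dsph$. Let
$$u:\pi^*\IC_{\eta+\lambda}\to\CV^\lambda$$
be the restriction of $\epsilon_{\CV^\lambda}$ to the top summand.

\medskip

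\noindent{\bf Step 3.} {\it The map $\Phi(u)$ has a right inverse.}

The source and target of $u$ are supported on $\ol S{}^\lambda$. Over the open
part $S^\lambda$ the convolution map is an isomorphism, by Sect.~\ref{top}. So
there $u$ is, up to a non-zero scalar and the shift
$[\langle2\rho,\lambda\rangle]$, the restriction map from the constant sheaf on
$S^\lambda$ to the constant sheaf on the closed subvariety
$S^\lambda\cap\BO^\lambda$.

Put $W=S^\lambda\cap S_+^{\lambda'}$, $n=\langle\rho,\lambda-\lambda'\rangle$
and $j=-\langle2\rho,\lambda'\rangle$. We obtain a commutative square
$$
\begin{array}{ccc}
H_c^{2n}(W) & \longrightarrow & H_c^j(S_+^{\lambda'},\pi^*\IC_{\eta+\lambda}) \\[3pt]
\big\downarrow & & \big\downarrow \\[3pt]
H_c^{2n}(W\cap\BO^\lambda) & \longrightarrow & H_c^j(S_+^{\lambda'},\CV^\lambda).
\end{array}
$$
The left arrow is surjective, because $\dim W\leq n$. The cokernel of the bottom
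arrow embeds into $H^j_c(W',\CV^\lambda)$, where
$W'=S_+^{\lambda'}\cap(\ol\BO{}^\lambda-S^\lambda)$. This group vanishes by (O1)
and (O2). Indeed, $W'\cap\BO^\lambda$ has dimension $<n$. For $\mu<\lambda$, the
variety $W'\cap\BO^\mu$ has dimension $\leq\langle\rho,\mu-\lambda'\rangle$,
while the stalks of $\CV^\lambda$ on it live in degrees $<-\langle2\rho,\mu\rangle$.

Hence the right arrow is surjective. By (O3) and Theorem \ref{input}(b), the
source and target of $\Phi(u)$ are each concentrated in one degree. The heart of
$\sD_T(\on{pt})$ is the category of vector spaces, so $\Phi(u)$ splits in
$\sD_T(\on{pt})$.

\medskip

\noindent{\bf Step 4.} By Steps 1 and 3, $\Phi(f\circ u)\neq0$. By the naturality
of $\epsilon$, the map $f\circ u$ factors through $\pi^*$ applied to
$$\IC_{\eta+\lambda}\to\CV^\lambda\star\IC_\eta
\overset{f}\longrightarrow\CV^{\lambda'}\star\IC_\eta[2].$$
So $\Phi\circ\pi^*$ is non-zero on this composition. But it kills every summand
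$\IC_{\eta+\mu}$ of $\CV^{\lambda'}\star\IC_\eta$ other than the top one, since
$\ol S{}^\mu\cap S_+^{\lambda'}$ is empty for $\mu<\lambda'$. The top component
is therefore non-zero. \qed

\ssec{The spherical case} \label{ss sph}

\sssec{}

For $\CS,\CS'\in\sD(\Gr)^K$, convolution with $\IC_\nu$ followed by
\eqref{action} defines maps
$$c^i:\Ext^i(\CS,\CS'\star\CR_{\nu'-\nu})\to
\Ext^i(\CS\star\IC_\nu,\CS'\star\IC_{\nu'}),$$
natural in $\CS$ and $\CS'$. On the left, the direct sum defining
$\CR_{\nu'-\nu}$ is taken outside of $\Ext^i$.

\begin{prop} \label{sph}
Let $K=G[[t]]$, $\CS=\delta$ and $\CS'\in\Sph$. Then $c^0$ is bijective, the
source and target of $c^1$ vanish, and $c^2$ is injective.
\end{prop}

\begin{proof}
By associativity of \eqref{action}, the decompositions \eqref{reg} and
\eqref{hecke} reduce us to the case $\CS'=\delta$. With $\mu=\nu'-\nu$, the maps
are then
$$c^i:\Ext^i(\delta,\CR_\mu)\to\Ext^i(\IC_\nu,\IC_{\nu'}).$$
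For $i=0$ both sides vanish unless $\mu=0$. In that case they are lines, and the
unit goes to the identity.

\smallskip

For $i=1$ the source vanishes, since $\Sph$ is semi-simple. For the target we may
assume by duality that $\nu\not<\nu'$. By Lemma \ref{open}, it embeds into
$\Ext^1(\IC_\nu|_{U_{\nu'}},\IC_{\nu'}|_{U_{\nu'}})$. If $\nu\neq\nu'$, this
group vanishes by Theorem \ref{input}(a). If $\nu=\nu'$, it is
$H^1_T(U_\nu)=H^1_T(\on{pt})=0$.

\smallskip

Let $i=2$. Take $\lambda$ and $\lambda'=\lambda+\mu$ dominant. Let $v_\lambda$ be
a highest weight vector and $v^*_{\lambda'}$ a highest weight covector. The
functional $v_{\lambda'}^*\otimes v_\lambda$ defines a matrix coefficient
\begin{equation} \label{coeff}
\CV^{\lambda'}\star(\CV^\lambda)^*\to\CR_\mu.
\end{equation}
On the multiplicity spaces of an irreducible $V$ it induces a map
$$\Hom_{\cG}(V\otimes V^\lambda,V^{\lambda+\mu})\to V(\mu)^*.$$
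This map is bijective for $\lambda$ large. Indeed, its source is dual to the
weight $\lambda+\mu$ part of the $\check{\mathfrak n}^-$-coinvariants of
$V\otimes V^\lambda$, and in the relevant weights $V^\lambda$ agrees with the
Verma module.

A non-zero class in $\Ext^2(\delta,\CR_\mu)$ involves only finitely many isotypic
components. So, for $\lambda$ large, it lifts along \eqref{coeff} to a map
$\delta\to\CV^{\lambda'}\star(\CV^\lambda)^*[2]$. By duality in $\Sph$, the lift
corresponds to a non-zero map $f:\CV^\lambda\to\CV^{\lambda'}[2]$. By
associativity of \eqref{action}, the image of our class under $c^2$ is
$$\IC_\nu\to\CV^\lambda\star(\CV^\lambda)^*\star\IC_\nu\to
\CV^\lambda\star\IC_{\nu-\lambda}\overset{f}\to
\CV^{\lambda'}\star\IC_{\nu-\lambda}[2]\to\IC_{\nu'}[2].$$
The last arrow is the projection to the top summand. The composition of the first
two arrows is an inclusion of the top summand, because following it by the
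projection gives the non-zero scalar $\langle v_\lambda^*,v_\lambda\rangle$. The
whole composition is thus non-zero by Proposition \ref{key}.
\end{proof}

\ssec{The case of an arbitrary level}

\begin{thm} \label{compare}
For any $K$ and any $\CS,\CS'\in\Perv(\Gr)^K$, the maps $c^0$ and $c^1$ are
bijective.
\end{thm}

\begin{proof}
Consider the cohomological functors on $\Dsph$
$$P^i(\CA)=\Ext^i(\delta,\CA\star\CR_{\nu'-\nu}),\qquad
Q^i(\CA)=\Ext^i(\IC_\nu,\CA\star\IC_{\nu'}),$$
and the morphism $c:P\to Q$. Let $\CE$ be as in Lemma \ref{adj}. Since both
bijections of that lemma are induced by the same map $e$, they identify the maps
in the theorem with $c^i:P^i(\CE)\to Q^i(\CE)$.

For $\CV\in\Sph$ and $i<0$ we have $\Ext^i(\CV,\CE)=\Ext^i(\CS\star\CV,\CS')=0$.
Hence $\CE$ lives in degrees $\geq0$. Let $\CE^0,\CE^1\in\Sph$ be its
cohomologies in degrees $0$ and $1$. On $\Sph$, the functors $P^i$ and $Q^i$
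vanish for $i<0$ and for $i=1$. So the triangle $\CE^0\to\CE\to\tau^{\geq1}\CE$
gives
$$P^0(\CE)=P^0(\CE^0),\qquad
P^1(\CE)=\ker\bigl(P^0(\CE^1)\to P^2(\CE^0)\bigr),$$
and the same formulas for $Q$, compatibly with $c$. By Proposition \ref{sph}, $c$
is bijective on $P^0(\CE^0)$ and $P^0(\CE^1)$, and injective on $P^2(\CE^0)$. It
therefore identifies the two kernels as well.
\end{proof}

\section{The equivalence}

\ssec{The functor}

\sssec{}

For a family $\CM=(\CM_\nu)$ of ind-objects of $\Perv(\Gr)^K$, put
$$\Conv(\CM)=\bigoplus_\nu\CM_\nu\star\IC_\nu\in\Ind\bigl(\Pervsm^K\bigr).$$
The maps \eqref{action} define a right action
$\Conv(\CM\star\CR)\to\Conv(\CM)$ of the monad $-\star\CR$ on this functor. If
$\CM$ is a Hecke eigen-sheaf, its module structure gives a second map between
the same objects. The functor of \cite[Sect.~6.1.1]{ABBGM} is
$$\ConvH(\CM)=\on{coeq}\bigl(\Conv(\CM\star\CR)\rightrightarrows\Conv(\CM)\bigr).$$

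\begin{thm} \label{main}
For every level $K$, the functor
$$\ConvH:\Hecke^K\to\Ind\bigl(\Pervsm^K\bigr)$$
is exact and fully faithful. For $K=I^0$, it restricts to an equivalence from the
Artinian objects of $\Hecke^{I^0}$ to the Artinian objects of $\Pervsm^{I^0}$.
\end{thm}

When $G$ has connected center, the results of \cite{AG} and \cite{ABG} identify
the Artinian objects of $\Hecke^{I^0}$ with the regular block of the graded small
quantum group, as recalled in \cite[Sect.~1.3]{ABBGM}. So the description of that
block in \cite[Theorem 6.1.7]{ABBGM} follows in the same way as it does there.

\ssec{Proof of the equivalence}

\sssec{}

Let $\CC$ be the Serre subcategory of $\Perv(\CY^K)$ generated by the objects
$\CS\star\IC_\nu$, $\CS\in\Perv(\Gr)^K$. By Proposition \ref{exact}, its objects
are Artinian, and each of its irreducibles is a direct summand of some
$\CS\star\IC_\nu$.

Regard $\Conv$ as a functor to $\Ind(\CC)$. It preserves colimits and compact
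objects, so it has a right adjoint $\Psi$ that commutes with filtered colimits.
Explicitly,
$$\Hom(\CS,\Psi(\CF)_\nu)=\Hom(\CS\star\IC_\nu,\CF).$$

\medskip

\noindent{\bf Step 1.} {\it The monad $\Psi\circ\Conv$ is $-\star\CR$.}

The action on $\Conv$ gives a morphism of monads
$\CM\star\CR\to\Psi(\Conv(\CM))$. To see that it is an isomorphism, we may take
for $\CM$ a single perverse sheaf $\CS'$ placed in degree $\nu'$. Applying
$\Hom(\CS,-)$ to the component of degree $\nu$, we obtain the map $c^0$. It is
bijective by Theorem \ref{compare}.

\medskip

\noindent{\bf Step 2.} {\it The functor $\Psi$ is exact.}

We claim that for $\CF\in\CC$, every class in $\Ext^1(\CS\star\IC_\nu,\CF)$
vanishes after pull-back along some surjection $\CS_1\to\CS$ in $\Perv(\Gr)^K$.
The objects $\CF$ with this property, for all $\CS$ and $\nu$, are closed under
extensions and direct summands. So we may take $\CF=\CS'\star\IC_{\nu'}$. By
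Theorem \ref{compare}, the class then comes from an extension
$$0\to\CS'\star\CV\to\CS_1\to\CS\to0$$
with $\CV\subset\CR_{\nu'-\nu}$ of finite length. This extension splits after
pull-back to $\CS_1$, which proves the claim.

Now let $\CF_1\to\CF_2$ be a surjection in $\CC$. Applying the claim to its
kernel, we see that every map $\CS\star\IC_\nu\to\CF_2$ lifts to $\CF_1$ after
pull-back along a surjection $\CS_1\to\CS$. This means that
$\Psi(\CF_1)\to\Psi(\CF_2)$ is surjective. Every surjection in $\Ind(\CC)$ is a
filtered colimit of surjections in $\CC$, so $\Psi$ is exact.

\medskip

\noindent{\bf Step 3.} {\it The functor $\Psi$ kills no non-zero object.}

Such an object has an irreducible sub-object, and hence receives a non-zero map
from some $\CS\star\IC_\nu$.

\sssec{}

By Steps 2 and 3, $\Psi$ preserves coequalizers and reflects isomorphisms. The
Barr--Beck theorem and Step 1 show that it lifts to an equivalence from
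$\Ind(\CC)$ to the category of modules over $-\star\CR$. The inverse equivalence
is given by the coequalizer that defines $\ConvH$. In view of
Sect.~\ref{hecke cat}, we have proved that
\begin{equation} \label{equiv}
\ConvH:\Hecke^K\overset{\sim}\longrightarrow\Ind(\CC).
\end{equation}

In particular, every object of $\CC$ is a quotient of a finite direct sum of
objects $\CS\star\IC_\nu$. By Proposition \ref{exact} and Lemma \ref{subq}(b),
$\CC$ is then a Serre subcategory of $\Pervsm^K$. The functor
$\Ind(\CC)\to\Ind(\Pervsm^K)$ is exact and fully faithful, and it preserves
colimits. This proves the first assertion of Theorem \ref{main}.

The Artinian objects of $\Ind(\CC)$ are the objects of $\CC$. So \eqref{equiv}
identifies $\CC$ with the category of Artinian objects of $\Hecke^K$. For
$K=I^0$, Lemma \ref{summand} shows that $\CC$ contains every irreducible of
$\Pervsm^{I^0}$. Being closed under extensions, it consists of all the Artinian
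objects of that category. This proves the second assertion. \qed

\end{document}
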